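\documentclass[a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, tcolorbox, enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{topsep=2pt, partopsep=0pt, itemsep=2pt, parsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claim}{\par\vspace{0.5em}\noindent\textit{Claim.} \ignorespaces}{\par\vspace{0.5em}}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim.} \ignorespaces}{\hfill$\triangleleft$\par\vspace{0.5em}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Ent}{H}
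\DeclareMathOperator{\scal}{sc}

\title{Online Translational Packing in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In \emph{online translational packing}, $n$ convex polytopes in $\R^d$ are revealed one at a time, and each must be translated to its final position before the next is seen.
  The aim is to use few unit bins, or a short part of a strip.

  In the plane, Aamand, Abrahamsen, Beretta, and Kleist [SODA'23] ruled out a constant competitive ratio, and Aamand, Abrahamsen, Bartlmae, Khan, Kleist, and T\'oth [2026] obtained the ratio $O(\log^2 n)$.
  The latter ratio is also known for unit hyperdisks in every fixed dimension.
  This leaves open whether arbitrary convex pieces admit a polylogarithmic ratio in every fixed dimension.

  We show that they do not.
  In every sufficiently large fixed dimension, online strip packing and online bin packing have competitive ratio $2^{\Omega((\log n)^{1/9})}$.
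  The bound is unconditional.
  It holds for randomized algorithms with unlimited running time, and for pieces of arbitrarily small constant diameter.
\end{abstract}

\section{Introduction}

\subsection{Problem definition}

The input to \emph{online translational packing} is a sequence $K_1, \ldots, K_n$ of convex polytopes in $\R^d$, called \emph{pieces}.
On receiving $K_i$, an algorithm must choose a translate of it whose interior avoids all pieces placed so far.
Pieces cannot be rotated, and they cannot be moved later.

In \emph{strip packing}, the pieces are placed in $[0,1]^{d-1} \times [0,\infty)$, and the cost is the largest last coordinate of an occupied point.
In \emph{bin packing}, they are placed in copies of $[0,1]^d$, and the cost is the number of copies used.
We regard $d$ as a constant, and ask how the competitive ratio grows with $n$.

\subsection{Prior work}

Constant competitive ratios are classical for strip packing of axis-parallel rectangles~\cite{baker}, and for packing convex bodies into a cube of any fixed dimension when rotations are allowed~\cite{lassak}.
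Translations of general convex pieces are harder.
Aamand, Abrahamsen, Beretta, and Kleist~\cite{sorting} prove a lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for strip and bin packing in the plane, even for pieces of small diameter.
They also give an $O(n^{0.59})$-competitive algorithm for strip packing.

Aamand, Abrahamsen, Bartlmae, Khan, Kleist, and T\'oth~\cite{scheduling} improve the planar upper bound to $O(\log^2 n)$, building on the online sorting algorithm of~\cite{apv}.
Their result covers strip packing, and bin packing of pieces whose width is bounded away from 1.
They also obtain the ratio $O(\log^2 n)$ for unit hyperdisks in every fixed dimension, a problem studied offline in~\cite{disks}.
For arbitrary convex polyhedra in $\R^3$, Aamand, Abrahamsen, and Bartlmae~\cite{polyhedra} give an offline $n^{o(1)}$-approximation, which becomes polylogarithmic with recently announced Kakeya estimates.

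Stronger online lower bounds are known for non-convex pieces~\cite{orthogonal}.
There are also polynomial lower bounds for minimizing the volume of a bounding box, where the shape of the container is not known in advance~\cite{area,scheduling}.
For convex pieces in a strip or in bins, we know of no earlier superpolylogarithmic lower bound in any dimension.

\subsection{Our results}

We show that the polylogarithmic guarantees of~\cite{scheduling} cannot be extended to convex pieces in all dimensions.

\begin{theorem}\label{main}
  There are constants $d_0$ and $c > 0$ with the following property.
  For every fixed $d \geq d_0$ and $\delta > 0$, every randomized algorithm for online translational strip packing or bin packing of convex polytopes in $\R^d$ has competitive ratio
  \[
    \Omega\bigl(2^{c(\log n)^{1/9}}\bigr),
  \]
  even if all pieces have diameter at most $\delta$.
\end{theorem}

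The algorithm may know $n$ and use unlimited computation, and the adversary is oblivious.
The bound also holds if the algorithm is allowed an additive constant in its cost.
The dimension $d_0$ given by our proof is very large, and we have optimized neither $d_0$ nor the exponent $1/9$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains notation and two basic tools.
Section~\ref{sec:construction} describes a random sequence of pieces and packs it offline.
Section~\ref{sec:lower} shows that this sequence is expensive to pack online, which gives Theorem~\ref{main}.
The proofs of four auxiliary lemmas are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

A randomized algorithm has \emph{competitive ratio} $f(n)$ if, on every fixed sequence of $n$ pieces, its expected cost is at most $f(n)$ times the cost of the best packing.
We write $[r] = \{1, \ldots, r\}$, and $|\cdot|$ for the Euclidean norm.
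Logarithms are binary, and $\Ent$ is Shannon entropy.

Let $\G_r$ be the vector space of $r \times r$ matrices $G = xI + S$, where $x \in \R$ and $S$ is skew-symmetric.
We write $\scal(G) = x$, and use $x$ and the entries of $S$ above the diagonal as coordinates on $\G_r$.
These matrices are useful because the equation $Ga = v$ is always solvable, while it still determines $\scal(G)$.

\begin{lemma}\label{solve}
  Let $a, v \in \R^r$ with $a \neq 0$.
  Some $G \in \G_r$ with coordinates $O(|v|/|a|)$ satisfies $Ga = v$.
  Every $G \in \G_r$ with $Ga = v$ has $\scal(G) = \ip{a}{v}/|a|^2$.
\end{lemma}
\begin{proof}
  Take $G = (\ip{a}{v}I + va^{\top} - av^{\top})/|a|^2$.
  The second statement holds because $\ip{a}{Sa} = 0$ for skew-symmetric $S$.
\end{proof}

We also need to know that $j$-dimensional flats with many different slopes cannot overlap much when $j$ is large.
The next lemma is an entropy version of Bourgain's recursion for Besicovitch sets of flats~\cite{bourgain}; see also~\cite{oberlin}.
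It is proved in Appendix~\ref{app:flats}.

\begin{lemma}\label{flats}
  Let $P$ be uniform in $[\rho]^{m \times j}$, and let $b \in \Z^m$ be a finitely supported random vector, which may depend on $P$.
  The average of $\Ent(b + P\sigma)$ over $\sigma \in \{2,3\}^j$ is at least $(1 - 2^{-j})m\log\rho$.
\end{lemma}

\section{Our construction}\label{sec:construction}

We begin with an informal overview.
Our starting point is a coloring problem with a parameter $q$.
An \emph{item} gives labels to three variables, and items of the same color should agree on their shared variables.
The items encode local tests of a hidden polynomial.
Offline, $q^2$ colors suffice.
Online, a color must commit to values of the polynomial, and these commitments are almost useless in later rounds.
This costs an extra factor of about $q^{1/3}$.

We then replace each item by many pieces, so that the pieces of agreeing items are disjoint as they stand, all inside one bin.
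There are two obstacles.
First, two items must be separated whenever all three of their variables differ, which is a conjunction of three conditions.
We can realize such a conjunction geometrically, but we lose a small power of the number of variables, and that number is far too large.
We therefore add short \emph{tags} to the variables and apply the conjunction only to the tags.
A second mechanism compares the full names of two variables with the same tag.

Second, an algorithm need not leave the pieces where we put them.
We give each item pieces of very many slopes, and show that they block nearly a bin's worth of space for conflicting items, wherever they are placed.
A random point of space then acts as a color.
The total loss in this reduction is an arbitrarily small power of $q$ when the dimension is large enough.

\subsection{The items}

Let $q$ be a large prime, and put $\F = \F_q$, $h = \lfloor \frac13\log q \rfloor$, and $T = 2^h$.
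List the points of $\{0,1\}^h \subseteq \F^h$ as $x_1, \ldots, x_T$.
For $s \in \F$, write $v_s = (s, s^2, \ldots, s^h)$.
Let $\W$ be a set of $q^3$ tags.
The tests below combine low-degree extension with Hadamard encoding, as is standard for probabilistically checkable proofs~\cite{almss}.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Serve-Items($q$)}

  For each round $t = 1, \ldots, T$:
  \begin{enumerate}
    \item Draw $\xi_t \in \F$ uniformly and independently.
    \item For each \emph{test} $(e, s, c, y) \in \F^h \times \F^* \times \F \times \F^h$:
          \begin{enumerate}
            \item Let its \emph{variables} be $u_1 = (s, x_t + se)$, $u_2 = (t, e, y)$, and $u_3 = (t, e, y + cv_s)$.
            \item Serve one item with these variables for each choice of \emph{tags} $w_1, w_2, w_3 \in \W$ and \emph{labels} $\ell_1, \ell_2, \ell_3 \in \F$ satisfying $\ell_3 - \ell_2 = c(\ell_1 - \xi_t)$.
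          \end{enumerate}
  \end{enumerate}
\end{tcolorbox}

A test with a choice of tags has exactly $q^2$ items, whatever the value of $\xi_t$.
There are $2^{O(\log^2 q)}$ items and variables in total.
When comparing two items, we mark the data of the second with primes.

\begin{definition}
  Two items \emph{agree} if $u_i = u_i'$ implies $\ell_i = \ell_i'$ for each $i \in [3]$.
  They \emph{clash at $i$} if $u_i = u_i'$, $w_i = w_i'$, and $\ell_i \neq \ell_i'$, while $w_k \neq w_k'$ for both $k \neq i$.
\end{definition}

\begin{lemma}\label{classes}
  The items can always be partitioned into $q^2$ classes of pairwise agreeing items.
\end{lemma}
\begin{proof}
  Let $F$ be the multilinear polynomial on $\F^h$ with $F(x_t) = \xi_t$ for all $t$.
  Fix $\alpha, \beta \in \F$.
  For each $t$ and $e$, we can write $F(x_t + se) + \alpha s = \xi_t + \ip{g_{t,e}}{v_s}$ as polynomials in $s$, for some $g_{t,e} \in \F^h$.
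  Give the variable $(s,x)$ the label $F(x) + \alpha s$, and give $(t,e,y)$ the label $\ip{g_{t,e}}{y} + \beta$.
  This labeling satisfies the equation of every test.

  Each item matches one of these $q^2$ labelings.
  Indeed, since $s \neq 0$, we can choose $\alpha$ to match $\ell_1$.
  We then choose $\beta$ to match $\ell_2$, and the equation determines $\ell_3$.
\end{proof}

The next lemma says that labels chosen before $\xi_t$ is drawn pass few tests.
Its proof, in Appendix~\ref{app:test}, uses the Fourier analysis of linearity tests~\cite{linearity} and the Johnson bound.

\begin{lemma}\label{test}
  Let $f$ be a partial function from $\F^*$ to $\F$.
  For $\xi \in \F$, let $\operatorname{val}(\xi)$ be the maximum, over all $f_2, f_3 \colon \F^h \to \F$, of
  \[
    \Pr_{s,c,y}\bigl[f(s) \text{ is defined and } f_3(y + cv_s) - f_2(y) = c(f(s) - \xi)\bigr].
  \]
  The average of $\operatorname{val}(\xi)$ over $\xi \in \F$ is at most $3\sqrt{h/q}$.
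\end{lemma}

As in the lower bounds of Bartal, Fiat, and Leonardi~\cite{bfl}, we bound what a single color can collect.

\begin{lemma}\label{select}
  Suppose a deterministic online rule selects items so that no two selected items clash.
  The expected fraction of all items that it selects is at most $2/(Tq^2)$.
\end{lemma}
\begin{proof}
  The \emph{leader} of $(i,u,w)$ is the first selected item with $u_i = u$ and $w_i = w$, if there is one.
  Let $f_i(u,w)$ be its $i$th label.
  Call a selected item \emph{loyal} if $\ell_i = f_i(u_i,w_i)$ for all $i$.

  If this equality fails at $i$, then the item shares one of its other two tags with the leader, since they do not clash.
  For a fixed round, test, triple of labels, and tag $w_i$, at most a $2/q^3$ fraction of the choices of the other tags have this property.
  So the selected items that are not loyal form at most a $6/q^3$ fraction of all items.

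  Among the $q^2$ items of a tagged test, at most one is loyal.
  Let $\psi_t$ be the fraction of triples $(1,u,w)$, with $u \in \F^* \times \F^h$ and $w \in \W$, whose leader arrives in round $t$.
  Then $\sum_t \psi_t \leq 1$.
  In a random tagged test of round $t$, the pair $(u_1,w_1)$ is uniform, so it gets its leader in this round with probability $\psi_t$.

  It remains to consider tagged tests where this leader arrived earlier.
  Fix $e$ and the tags.
  The partial function $s \mapsto f_1((s, x_t + se), w_1)$, as it stands before round $t$, is independent of $\xi_t$.
  By Lemma~\ref{test}, the expected fraction of tagged tests that have both an earlier leader and a loyal item is at most $3\sqrt{h/q}$.

  The expected fraction of selected items is thus at most $6/q^3 + (1 + 3T\sqrt{h/q})/(Tq^2)$.
  Since $T \leq q^{1/3}$, this is at most $2/(Tq^2)$ for large $q$.
\end{proof}

\subsection{Encoding tags and variables}

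Let $\kappa$ be a large integer constant, which we choose at the end.
Put $D = 8\kappa^4$, let $j$ be the least positive integer with $2^j \geq 6jD^2$, and put $m = 6jD^2$.
Then $j = O(\log\kappa)$.
From now on, $q$ is large in terms of $\kappa$.
Constants hidden in exponents are absolute, while other hidden constants may depend on $\kappa$.

The following two encodings are constructed in Appendix~\ref{app:codes}.
The first also defines a parameter $\rho$, which is a small power of $q$.

\begin{lemma}\label{tags}
  There are an integer $\rho$ with $q^{3/\kappa} \leq \rho \leq q^{O((\log\kappa)/\kappa)}$, a set $\W \subseteq \Z^D$ of size $q^3$, and matrices $S(w) \in \Z^{D \times D}$ for $w \in \W$, such that
  \[
    (w - w')^{\top}(S(w) - S(w'))(w - w') \neq 0 \quad \text{for all distinct } w, w' \in \W.
  \]
  All entries of the vectors $w$ and the matrices $S(w)$ have absolute value at most $\rho$.
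\end{lemma}

\begin{lemma}\label{names}
  There is an integer $R$ with $\log R = O(\log^9 q)$ for which the following holds.
  The variables $u$ can be given integers $\mu(u)$ with $|\mu(u)| \leq R/\rho$, and distinct rationals $\varphi(u)$ with $|\varphi(u)| \leq 2\rho^{-4}$, such that
  \[
    \mu(u)\varphi(u') \in g(u,u')\rho^{-4} + \Z + [-\rho^{-7}, \rho^{-7}] \quad \text{for all } u, u'.
  \]
  Here $g$ is integer-valued, $g(u,u') = -g(u',u)$, and $1 \leq |g(u,u')| \leq \rho$ for $u \neq u'$.
\end{lemma}

We use the set $\W$ of Lemma~\ref{tags} as our tags.
Fix an injection $\iota \colon \F \to \W$ and a prime $Q \in [\rho^4, 2\rho^4]$, and put $\eps = \rho^{-11j}$.

\subsection{The pieces}

Each piece is the graph of a linear map $\Phi$ over a common box, thickened in a few directions.
The inputs of $\Phi$ are called \emph{base coordinates}, and its outputs are called \emph{rows}.
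With indices $\nu \in [j]$, $i \in [3]$, and $k \in [D]$, the base coordinates are
\begin{gather*}
  \sigma \in \R^j, \qquad \tau \in \R^3, \qquad G_{\nu ik} \in \G_{2D}, \qquad \Theta_{\nu 1}, \Theta_{\nu 2} \in \R^{2D},\\
  J_i \in \G_{9m}, \qquad X_i \in \R^D, \qquad W_i \in \R^{2D}.
\end{gather*}
We abbreviate $\Theta_{\nu 3} = -\Theta_{\nu 1} - \Theta_{\nu 2}$.
In the \emph{base box}, the coordinates of $\sigma$ and $\tau$ lie in $[1,C]$ and all others lie in $[-C,C]$.
The constant $C$ depends only on $\kappa$ and is chosen in Lemma~\ref{noclash}.
No hidden constant depends on $C$ until then.

\begin{tcolorbox}[beforeafter skip=10pt]
  \textbf{Serve-Pieces($z$)}, for an item $z$ with variables $u_i$, tags $w_i$, and labels $\ell_i$
  \begin{enumerate}
    \item Let $c = (w_1,w_2) \in \Z^{2D}$.
          Let $s_{1k} \in \Z^{2D}$ be the $k$th row of $S(w_1)$ followed by $D$ zeros, and let $s_{2k} = s_{3k} = 0$.
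    \item For each $P \in [\rho]^{m \times j}$, $r \in [R]^3$, and $a_1, a_2, a_3, p_1, p_2, p_3 \in [\rho]^{9m}$:
          \begin{enumerate}
            \item Let $\eta$ be the reciprocal of the position of this piece in the whole input.
            \item Let $\Phi$ have the rows
                  \begin{align*}
                    Y_{\nu ik} &= G_{\nu ik}c + w_{ik}\Theta_{\nu i} + (P\sigma)_{\nu ik} + \sigma_\nu s_{ik}/Q && \in \R^{2D},\\
                    Z_{\nu i} &= \textstyle\sum_k w_{ik}\scal(G_{\nu ik}) && \in \R,\\
                    U_i &= J_i a_i + (p_i + \varphi(u_i)a_i)\tau_i && \in \R^{9m},\\
                    V_i &= \mu(u_i)\scal(J_i) + r_i\tau_i + (R/\rho)\ip{w_i}{X_i} && \in \R,\\
                    L_i &= \ip{(w_i,\iota(\ell_i))}{W_i} + \eta\tau_i && \in \R.
                  \end{align*}
            \item Serve the graph of $\Phi$ over the base box, thickened by $[-\eps,\eps]$ in each of the rows $Z_{\nu i}$ and $V_i$.
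          \end{enumerate}
  \end{enumerate}
\end{tcolorbox}

Here $w_{ik}$ is the $k$th coordinate of $w_i$, and $P\sigma \in \R^m$ is split into $3jD$ blocks $(P\sigma)_{\nu ik}$ of length $2D$.
The rows $Y$ and $Z$ will compare tags, the rows $U$ and $V$ will compare variables, and the rows $L$ will compare labels.

Our input is obtained by running Serve-Pieces on each item from Serve-Items.
The dimension depends only on $\kappa$, and the number of pieces is $2^{O(\log^9 q)}$.
The pieces are convex polytopes.
They are not yet full-dimensional, and we fix this in Section~\ref{sec:finish}.

For two pieces, we write $\Delta$ for the data of the first minus that of the second.

\begin{lemma}\label{disjoint}
  Two distinct pieces whose items agree, or are equal, are disjoint without being translated.
\end{lemma}
\begin{proof}
  Suppose that they share a point.
  At its base coordinates, $\Delta Y$, $\Delta U$, and $\Delta L$ vanish, while $|\Delta Z_{\nu i}| \leq 2\eps$ and $|\Delta V_i| \leq 2\eps$.

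  \begin{claim}
    There is an $i$ with $\Delta w_i = 0$.
  \end{claim}
  \begin{claimproof}
    Suppose not, and let $\pi_i = \prod_{i' \neq i}|\Delta w_{i'}|^2$.
    On families $v = (v_{ik})$ of vectors in $\R^{2D}$, define the linear form
    \[
      \lambda(v) = \sum_{i,k}\pi_i\,\Delta w_{ik}\ip{\Delta c}{v_{ik}}.
    \]
    Its coefficients are integers of size $O(\rho^6)$.
    Fix $\nu$, and take $v_{ik} = G_{\nu ik}\Delta c + \Delta w_{ik}\Theta_{\nu i}$.
    The product $\pi_i|\Delta w_i|^2$ does not depend on $i$, and $\sum_i\Theta_{\nu i} = 0$, so the terms containing $\Theta$ cancel.
    By Lemma~\ref{solve}, we are left with
    \[
      \lambda(v) = |\Delta c|^2\sum_i\pi_i\,\Delta Z_{\nu i} = O(\rho^6\eps).
    \]

    Since $\Delta Y = 0$, we also have $-v_{ik} = (\Delta P\sigma)_{\nu ik} + \sigma_\nu\Delta s_{ik}/Q$.
    Hence $-Q\lambda(v) = (M\sigma)_\nu$ for all $\nu$, where $M$ is an integer $j \times j$ matrix with entries $O(\rho^{11})$ and
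    \[
      M \equiv \lambda(\Delta s)I \pmod Q, \qquad \lambda(\Delta s) = |\Delta w_2|^2 \cdot |\Delta w_3|^2 \cdot \Delta w_1^{\top}(S(w_1) - S(w_1'))\Delta w_1.
    \]
    By Lemma~\ref{tags}, the three factors are non-zero integers of size $O(\rho^3)$, so none is divisible by $Q$.
    Thus $|\det M| \geq 1$.
    As $|M\sigma| = O(\rho^{10}\eps)$, Cramer's rule gives $\sigma_1 = O(\rho^{11j-1}\eps) = O(1/\rho)$.
    This contradicts $\sigma_1 \geq 1$.
  \end{claimproof}

  Fix such an $i$, and drop it from the notation.
  If $\ell = \ell'$, then $\Delta L = \tau\Delta\eta \neq 0$.
  So $\ell \neq \ell'$, and since the items agree, $u \neq u'$.
  Write $\varphi = \varphi(u)$ and $\varphi' = \varphi(u')$.
  The rows $U$ and $V$ give
  \[
    J\Delta a = -(\Delta p + \varphi a - \varphi'a')\tau, \qquad |\Delta\mu\scal(J) + \tau\Delta r| \leq 2\eps.
  \]
  If $\Delta a = 0$, then $(\varphi - \varphi')a$ is an integer vector.
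  This is impossible, as its coordinates are non-zero and of size $O(\rho^{-3})$.

  So $\Delta a \neq 0$, and Lemma~\ref{solve} determines $\scal(J)$.
  Substitute it in the inequality and multiply by $|\Delta a|^2/\tau$.
  This shows that
  \begin{equation}\label{phase}
    \Delta\mu \cdot \varphi\ip{\Delta a}{a} - \Delta\mu \cdot \varphi'\ip{\Delta a}{a'}
  \end{equation}
  is within $O(\rho^2\eps)$ of an integer.
  By Lemma~\ref{names} and the antisymmetry of $g$, both $\Delta\mu \cdot \varphi$ and $\Delta\mu \cdot \varphi'$ equal $g(u,u')\rho^{-4} + O(\rho^{-7})$ modulo 1.
  Hence \eqref{phase} equals $g(u,u')|\Delta a|^2\rho^{-4} + O(\rho^{-5})$ modulo 1.
  The main term has absolute value between $\rho^{-4}$ and $O(1/\rho)$.
  So \eqref{phase} has distance at least $\rho^{-4}/2$ from $\Z$, a contradiction.
\end{proof}

\section{The lower bound}\label{sec:lower}

Partition space into a grid of half-open boxes, called \emph{tiles}.
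A tile has side 1 in each base coordinate, side $R$ in the rows $V_i$, and side $\rho$ in all other rows.
Each coefficient in a row of $\Phi$ is at most a constant times the side of the tiles in that row.
A placed piece \emph{uses} the tile containing its translation vector.

Fix a deterministic online algorithm that makes the pieces pairwise disjoint, and number the tiles in the order in which it first uses them.
Put $B = \lceil q^{13/6} \rceil$.
Call an item \emph{early} if all its pieces use tiles among the first $B$.
We will show that it is unlikely that all items are early.
To do so, we turn the packing into online selection rules, and apply Lemma~\ref{select}.

\subsection{Selecting items by a probe}

Consider a placed piece, in coordinates relative to the lowest corner of the tile it uses.
If it has been translated by $(x_0,y_0)$, then it is the thickened graph of $\Phi + b$, where $b = y_0 - \Phi(x_0)$.
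The entries of $b$ are $O(R)$ in the rows $V_i$ and $O(\rho)$ elsewhere.
Since the coordinates of $x_0$ lie in $[0,1)$, the graph is defined at least where the coordinates of $\sigma$ and $\tau$ lie in $[2,C]$ and all other base coordinates lie in $[1-C,C]$.

A \emph{time} is a triple $(\gamma,\sigma,\tau)$ with $\gamma \in \{2,\ldots,13\}$, $\sigma \in \{2,3\}^j$, and $\tau \in [\gamma,\gamma + 1/\rho]^3$.
A random time is drawn uniformly.
Rounding coordinatewise, we define for each piece and time
\[
  \hat Y = \lfloor b_Y \rfloor + P\sigma, \qquad
  \hat V_i = \lfloor (b_{V_i} + r_i\tau_i)/\eps \rfloor, \qquad
  \hat U_i = \lfloor b_{U_i} \rfloor + \gamma p_i.
\]

The \emph{cell} of a piece of an early item consists of the number of its tile, the values $\lfloor b/\eps \rfloor$ in the $3j+3$ rows $Z_{\nu i}$ and $L_i$, and the pair $(\hat Y,\hat V)$.
This pair lies in a fixed set of size $N = O(\rho^{m+33j}R^3)$.
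We have $B \leq q^3 \leq \rho^\kappa$, so for large $\kappa$ the number of possible cells is
\begin{equation}\label{cells}
  B\rho^{O(j^2)}N \leq \rho^{2m}R^3.
\end{equation}

The \emph{location} of the piece is $\hat U = (\hat U_1,\hat U_2,\hat U_3)$.
It lies in $\Gamma^3$, where $\Gamma \subseteq \Z^{9m}$ is a fixed cube whose side is a power of two between $\rho$ and $O(\rho)$.
A \emph{region} is a product $I = I_1 \times I_2 \times I_3$ of dyadic subcubes of $\Gamma$.
We write $\operatorname{side}(I_i)$ for the side of $I_i$, so that side 1 means a single point.

\begin{definition}
  Fix an early item, a time, and a cell.
  Two pieces are \emph{far apart for $I$} if $\|\Delta a_i\|_\infty \geq \operatorname{side}(I_i)$ for all $i \in [3]$.
  The region $I$ is \emph{rich} if the item has four pieces in this cell, with locations in $I$, that are pairwise far apart for $I$.
\end{definition}

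A \emph{probe} consists of a time, a cell, and a point of $\Gamma^3$.
It \emph{selects} an item if the item is early and the point lies in a region that is rich for that item, time, and cell.
This can be decided as soon as the pieces of the item have been placed.
So every fixed probe is a deterministic online selection rule.

\begin{lemma}\label{noclash}
  If $C$ is large enough in terms of $\kappa$, then no probe selects two clashing items.
\end{lemma}
\begin{proof}
  Suppose that a probe selects two items that clash at $i_0$, through rich regions $I$ and $I'$.
  Consider the 16 pairs formed by the four witnessing pieces of each item.
  Let $h_i = \max\{\operatorname{side}(I_i), \operatorname{side}(I_i')\}$.
  For each $i$, the vectors $a_i$ of one of the two quadruples are at pairwise distance at least $h_i$.
  So at most four pairs have $\|\Delta a_i\|_\infty < h_i/2$.
  As $3 \cdot 4 < 16$, some pair has $\|\Delta a_i\|_\infty \geq h_i/2$ for all $i$.
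  Since $I$ and $I'$ intersect, this pair satisfies
  \begin{equation}\label{close}
    \Delta a_i \neq 0 \quad \text{and} \quad \|\Delta\hat U_i\|_\infty \leq 4\|\Delta a_i\|_\infty \quad \text{for all } i.
  \end{equation}

  These two pieces have the same cell, and in particular they use the same tile.
  We show that they intersect.
  Take $\sigma$ and $\tau$ from the probe.
  It suffices to choose the remaining base coordinates, all of size $O(1)$, so that $\Delta\Phi + \Delta b$ has absolute value at most $\eps$ in the rows $Z$ and $V$, and vanishes in the others.
  We then take $C$ large enough to allow these choices.

  \emph{Rows $Y$ and $Z$.}
  Since $\Delta\hat Y = 0$, the rows $Y$ ask for
  \[
    G_{\nu ik}\Delta c + \Delta w_{ik}\Theta_{\nu i} = v_{\nu ik},
  \]
  where the vectors $v_{\nu ik}$ are given and have size $O(1)$.
  For $i \neq i_0$, we have $\Delta w_i \neq 0$, and we set $\Theta_{\nu i} = \sum_k\Delta w_{ik}v_{\nu ik}/|\Delta w_i|^2$.
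  The condition $\sum_i\Theta_{\nu i} = 0$ determines $\Theta_{\nu i_0}$.
  Using $\Delta w_{i_0} = 0$, we see that all $\Theta_{\nu i}$ and all $\Delta w_{ik}\Theta_{\nu i}$ have size $O(1)$.
  At least one of $\Delta w_1$ and $\Delta w_2$ is non-zero, so $|\Delta c| \geq 1$.
  Lemma~\ref{solve} now gives solutions $G_{\nu ik}$ of size $O(1)$, and these satisfy
  \[
    |\Delta c|^2\,\Delta Z_{\nu i} = \Bigl\langle \Delta c,\ \sum_k\Delta w_{ik}v_{\nu ik} - |\Delta w_i|^2\Theta_{\nu i} \Bigr\rangle = 0.
  \]
  In the rows $Z$ we have $|\Delta b| < \eps$, as the cells are equal.

  \emph{Rows $U$.}
  Since $|\tau_i - \gamma| \leq 1/\rho$, these rows ask for $J_i\Delta a_i$ to equal a given vector of the form $-\Delta\hat U_i + O(1)$.
  By \eqref{close} and Lemma~\ref{solve}, there is a solution $J_i$ of size $O(1)$.

  \emph{Rows $V$.}
  Since $\Delta\hat V_i = 0$, we have $|\Delta b_{V_i} + \tau_i\Delta r_i| < \eps$.
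  The remaining terms are $\Delta\mu(u_i)\scal(J_i) + (R/\rho)\ip{\Delta w_i}{X_i}$.
  They vanish for $i = i_0$, where the variables and tags are equal.
  For $i \neq i_0$, some $X_i$ of size $O(1)$ makes them cancel, because $|\Delta w_i| \geq 1$ and $|\Delta\mu(u_i)| \leq 2R/\rho$.

  \emph{Rows $L$.}
  For each $i$, the integer vectors $(w_i,\iota(\ell_i))$ of the two items differ.
  Also, $\Delta b_{L_i} + \tau_i\Delta\eta = O(1)$.
  So some $W_i$ of size $O(1)$ solves this row.
\end{proof}

\subsection{Every early item is selected often}

The pieces of a single item can be placed very close together, so counting their locations is not enough.
The next lemma shows that their rich regions are large nonetheless.

\begin{lemma}\label{often}
  However the pieces of an early item are placed, a uniformly random probe selects it with probability at least $\rho^{-O(j^2)}/B$.
\end{lemma}
\begin{proof}
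  Throughout the proof, all pieces belong to this item.
  Write $a = (a_1,a_2,a_3) \in [\rho]^{27m}$.
  We first cover the pieces by regions that are either rich or as thin as possible.

  \begin{claim}
    For each time and cell, there is a family of pairs $(I,A)$, called \emph{leaves}, where $I$ is a region and $A \subseteq [\rho]^{27m}$, with the following properties.
    \begin{enumerate}[label=(\alph*)]
      \item In each leaf, $I$ is rich or some $I_i$ is a single point.
      \item Each piece in the cell \emph{belongs to} some leaf, meaning that $\hat U \in I$ and $a \in A$.
      \item Every subfamily of the leaves satisfies $\sum|A| \leq O(\rho^{10})\,|\bigcup I|$.
    \end{enumerate}
  \end{claim}
  \begin{claimproof}
    We grow a tree of pairs $(I, A_1 \times A_2 \times A_3)$ from the root $(\Gamma^3,[\rho]^{27m})$.
    A node is a leaf if it satisfies (a).
    At any other node, choose a maximal set of pieces in the cell that have locations in $I$ and are pairwise far apart for $I$.
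    This set has at most three members.

    Create a child for each member, each $i \in [3]$, and each dyadic subcube of $I_i$ with half its side.
    In the child, $I_i$ is replaced by this subcube.
    The set $A_i$ is replaced by the vectors in $[\rho]^{9m}$ whose $\ell_\infty$-distance from the member's $a_i$ is less than the old $\operatorname{side}(I_i)$.
    By maximality, a piece belonging to a node belongs to one of its children, which gives (b).

    Every node has $|A_i| \leq 4^{9m}|I_i|$, so $|A| = O(|I|)$.
    A location in the region of a node lies in the regions of at most nine children, and the depth is at most $3\log\rho + O(1)$.
    Since $3\log 9 < 10$, every location lies in the regions of $O(\rho^{10})$ leaves.
    This gives (c).
  \end{claimproof}

  Now draw a uniformly random piece and an independent random time.
  We need the collision estimate behind C\'ordoba's bound for planar Kakeya sets~\cite{cordoba}.
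  If two fixed pieces have $\Delta r_i \neq 0$, then $\hat V_i = \hat V_i'$ confines $\tau_i$ to an interval of length $2\eps/|\Delta r_i|$.
  Since $2\eps\rho \leq 1$, we get for each fixed $\gamma$ that
  \begin{equation}\label{collision}
    \Pr_\tau[\hat V = \hat V'] \leq \chi(r,r') := \prod_{i=1}^3\frac{1}{\max\{1,|r_i - r_i'|\}}, \qquad \sum_{r' \in [R]^3}\chi(r,r') = O(\log^3 R) \leq \rho^3.
  \end{equation}

  \begin{claim}
    With probability at least $2/3$, the piece belongs to a leaf of its cell whose region is rich.
  \end{claim}
  \begin{claimproof}
    Fix $i$.
    Call a piece \emph{popular at $\gamma$} if its value of $\hat U_i$ has probability at least $\rho^{-3m}$, conditioned on its $a$ and $r$ and on $\gamma$.
    There are at most $\rho^{3m}$ such values for each $a$, $r$, and $\gamma$.
    The values of $\hat U_i$ at two different $\gamma$ determine $p_i$, which is uniform among $\rho^{9m}$ vectors.
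    So the piece is popular at more than one $\gamma$ with probability $O(\rho^{-3m})$.
    It is therefore popular at the random time with probability at most $1/12 + o(1)$.

    Let $\mathcal E_i$ be the event that the piece is unpopular and belongs to a leaf in which $I_i$ is a single point.
    Given $a$ and the time, let $\Lambda$ be the number of leaves, over all cells, with $a \in A$.
    By (c) and \eqref{cells}, and since $|\Gamma|^3 = O(\rho^{27m})$, we have $\E[\Lambda] = O(\rho^{2m+10}R^3)$.
    On $\mathcal E_i$, the leaf and its cell determine $(\hat U_i,\hat V)$, so this pair takes at most $\Lambda$ values.

    Draw a second piece with the same $a$, otherwise independently.
    Let $\zeta$ be the probability that both pieces are unpopular and have the same $(\hat U_i,\hat V)$.
    Given the first piece, $\gamma$, and $r'$, the second piece is unpopular with $\hat U_i' = \hat U_i$ with probability at most $\rho^{-3m}$.
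    This event does not depend on $\tau$, so \eqref{collision} gives $\zeta \leq \rho^{3-3m}/R^3$.
    Apply the Cauchy--Schwarz inequality, first over the values of $(\hat U_i,\hat V)$ and then over $a$ and the time.
    We obtain
    \[
      \Pr[\mathcal E_i]^2 \leq \E[\Lambda]\,\zeta = O(\rho^{13-m}) = o(1).
    \]
    By (a), (b), and a union bound over $i$, the piece fails to belong to a leaf with a rich region with probability at most $1/4 + o(1)$.
  \end{claimproof}

  Next, we show that the pieces with a given $a$ are spread over many cells.

  \begin{claim}
    $\Ent(\hat Y,\hat V \mid a,\gamma,\sigma,\tau) \geq \log(\rho^{m-4}R^3)$.
  \end{claim}
  \begin{claimproof}
    Fix $\gamma$, and consider any distribution on the pieces that is independent of $\tau$.
    Let $K$ and $K'$ be independent samples from it.
    By Jensen's inequality and \eqref{collision},
    \[
      \Ent(r) - \Ent(\hat V \mid \tau)
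      = \E\log\frac{\Pr[\hat V' = \hat V \mid K,\tau]}{\Pr[r' = r \mid K]}
      \leq \log\sum_{r,r'}\Pr[r']\,\chi(r,r')
      \leq 3\log\rho.
    \]
    Apply this to our random piece, conditioned on $a$, $\sigma$, and $\hat Y$.
    The chain rule gives
    \begin{align*}
      \Ent(\hat Y,\hat V \mid a,\gamma,\sigma,\tau)
      &\geq \Ent(\hat Y \mid a,\sigma) + \Ent(r \mid \hat Y,a,\sigma) - 3\log\rho\\
      &= 3\log R + \Ent(\hat Y \mid r,a,\sigma) - 3\log\rho.
    \end{align*}
    Given $r$ and $a$, the matrix $P$ is uniform.
    As $2^j \geq m$, Lemma~\ref{flats} shows that the last entropy is at least $(m-1)\log\rho$.
  \end{claimproof}

  Let $\theta \geq 2/3$ be the probability in the second claim.
  Given $a$ and the time, let $\Lambda^*$ be the number of leaves, over all cells, that have a rich region and $a \in A$.
  On the event of the second claim, $(\hat Y,\hat V)$ takes at most $\Lambda^*$ values.
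  It always takes at most $N$ values.
  Conditioning on whether the event occurs, and using Jensen's inequality, we get
  \[
    \log(\rho^{m-4}R^3) \leq 1 + \theta\log(\E[\Lambda^*]/\theta) + (1-\theta)\log N.
  \]
  Since $N = O(\rho^{m+33j}R^3)$, it follows that $\E[\Lambda^*] \geq \rho^{-O(j)}N$.

  The sum of $|A|$ over all leaves with rich regions has expectation $\rho^{27m}\E[\Lambda^*]$.
  So by (c), the number of points in rich regions, summed over all cells, has expectation at least $\rho^{-O(j)}N|\Gamma|^3$.
  Dividing by $|\Gamma|^3$ and by the number $B\rho^{O(j^2)}N$ of cells proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:finish}

Draw a random input and an independent random probe.
By Lemmas~\ref{select} and~\ref{noclash}, the expected fraction of selected items is at most $2/(Tq^2)$.
If the algorithm uses at most $B$ tiles, then all items are early, and Lemma~\ref{often} applies to each of them.
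Hence
\[
  \Pr[\text{at most $B$ tiles are used}] \leq \frac{2B\rho^{O(j^2)}}{Tq^2} = O\bigl(q^{-1/6 + O((\log^3\kappa)/\kappa)}\bigr).
\]
Fix $\kappa$ so large that the exponent is negative, and let $d_0$ be the resulting dimension.
For large $q$, every deterministic online algorithm uses more than $q^{13/6}$ tiles with probability at least $1/2$.
For $d > d_0$, we add base coordinates on which $\Phi$ does not depend, and the argument is unchanged.

It remains to pass to full-dimensional pieces and unit containers.
The pieces are compact, and there are finitely many possible inputs for each $q$.
So we may thicken all pieces by a tiny cube, the same for all inputs, and keep the conclusion of Lemma~\ref{disjoint}.
In any packing of the thickened pieces, the original pieces are disjoint.

Now scale the coordinates so that the tiles become cubes.
All untranslated pieces lie within a constant number of tiles from the origin.
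We can thus choose a constant side for the tiles, depending on $d$ and $\delta$, such that all pieces lie in one cube of diameter $\min\{\delta,1\}$ around the origin.
By Lemmas~\ref{classes} and~\ref{disjoint}, every input fits in $q^2$ bins, and so also in a strip of length $q^2$.

Conversely, a bin packing gives a strip packing of no greater cost, by placing the bins in a row.
A strip packing of cost $x$ uses $O(x+1)$ tiles, since each piece is within distance 1 of its translation vector.
So in both problems, every deterministic online algorithm has expected cost $\Omega(q^{13/6})$ on the random input.
By averaging, every randomized algorithm has expected cost $\Omega(q^{13/6})$ on some fixed input.
Its ratio on this input is $\Omega(q^{1/6})$.

Finally, given $n$, take the largest prime $q$ whose input has at most $n$ pieces.
Pad the input to length $n$ with tiny cubes that fit in one extra bin.
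By Bertrand's postulate, $\log n = O(\log^9 q)$.
Thus $q^{1/6} \geq 2^{c(\log n)^{1/9}}$ for a constant $c > 0$. \qed

\section{Open questions}

Our proof needs a large dimension in order to make the geometric losses smaller than the gap in the coloring problem.
What is the least dimension in which small convex pieces admit no polylogarithmic competitive ratio?

We also do not determine the order of growth of the ratio.
Our bound is subpolynomial because there are quasi-polynomially many variables, and because the numbers in Lemma~\ref{names} are large.
Is there a fixed dimension in which the competitive ratio for small convex pieces is $n^{\Omega(1)}$?

\appendix
\section{Deferred proofs}\label{app}

\subsection{Deferred bound on flats}\label{app:flats}

\begin{proof}[Proof of Lemma~\ref{flats}]
  Write $Y_\sigma = b + P\sigma$, and let $P_1, \ldots, P_j$ be the columns of $P$.
  For $0 \leq \nu \leq j$, let $e_\nu$ be $m\log\rho$ minus the average over $\sigma$ of $\Ent(Y_\sigma \mid P_{\leq\nu})$.
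  If $\sigma'$ differs from $\sigma$ only in coordinate $\nu+1$, then $Y_\sigma - Y_{\sigma'} = \pm P_{\nu+1}$.
  Therefore
  \[
    \Ent(Y_\sigma \mid P_{\leq\nu}) + \Ent(Y_{\sigma'} \mid P_{\leq\nu})
    \geq \Ent(P_{\nu+1},Y_\sigma \mid P_{\leq\nu})
    = m\log\rho + \Ent(Y_\sigma \mid P_{\leq\nu+1}).
  \]
  Averaging over $\sigma$ gives $2e_\nu \leq e_{\nu+1}$.
  Since $e_j \leq m\log\rho$, we get $e_0 \leq 2^{-j}m\log\rho$.
\end{proof}

\subsection{Deferred analysis of the test}\label{app:test}

\begin{proof}[Proof of Lemma~\ref{test}]
  For each $\xi$, choose a polynomial of degree at most $h$ with constant term $\xi$ that agrees with $f$ at as many points as possible.
  Let $E_\xi \subseteq \F^*$ be its set of agreement.

  We first show that $\operatorname{val}(\xi) \leq 1/q + |E_\xi|/(q-1)$.
  Let $\omega$ be a primitive complex $q$th root of unity.
  When $f(s)$ is defined, the indicator of the tested equation is the average over $k \in \F$ of
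  \[
    \omega^{kf_3(y + cv_s)} \cdot \omega^{-kf_2(y)} \cdot \omega^{-kc(f(s) - \xi)}.
  \]
  The term $k = 0$ contributes at most $1/q$.
  For $k \neq 0$, let $A_g$ and $B_g$, for $g \in \F^h$, be the Fourier coefficients of $\omega^{kf_2}$ and $\omega^{kf_3}$.
  Averaging over $y$ and $c$ turns the expression above into
  \[
    \sum_g \overline{A_g}B_g \cdot \mathbf 1\bigl[f(s) = \xi + k^{-1}\ip{g}{v_s}\bigr].
  \]
  For each $g$, the indicator is 1 for at most $|E_\xi|$ values of $s$.
  Also, $\sum_g|A_g||B_g| \leq 1$ by Cauchy--Schwarz and Parseval.
  This proves the bound on $\operatorname{val}(\xi)$.

  The chosen polynomials are distinct, so $|E_\xi \cap E_{\xi'}| \leq h$ for $\xi \neq \xi'$.
  By Cauchy--Schwarz,
  \[
    \Bigl(\sum_\xi|E_\xi|\Bigr)^2 \leq q\sum_{\xi,\xi'}|E_\xi \cap E_{\xi'}| \leq q(q^2 + q^2h) \leq 2hq^3.
  \]
  The average of $\operatorname{val}(\xi)$ is thus at most $1/q + \sqrt{2hq}/(q-1)$, which is at most $3\sqrt{h/q}$ for large $q$.
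\end{proof}

\subsection{Deferred encodings}\label{app:codes}

Both encodings come from an antisymmetric matrix of low rank with no zeros off the diagonal.
We obtain it by hashing prefixes, an idea familiar from communication protocols for comparing two numbers~\cite{nisan}.

\begin{lemma}\label{antisymmetric}
  For every $r \geq 1$, there are injective maps $\alpha, \beta \colon \{0,1\}^r \to \{-1,0,1\}^{8r^4}$ such that $g(x,x') = \ip{\alpha(x)}{\beta(x')}$ satisfies $g(x,x') = -g(x',x)$, and $g(x,x') \neq 0$ for $x \neq x'$.
\end{lemma}
\begin{proof}
  Give each binary string $p$ of length less than $r$ a random vector $\psi(p) \in \{-1,1\}^{4r^3}$.
  By Hoeffding's inequality, two of these vectors have an inner product of absolute value at least $4r^2$ with probability at most $2e^{-2r}$.
  There are fewer than $4^r/2$ pairs, so we can fix $\psi$ such that this never happens.

  Let $x_{<i}$ be the first $i-1$ bits of $x$, and define
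  \[
    \alpha(x) = \bigl(x_i\psi(x_{<i}),\ \psi(x_{<i})\bigr)_{i \in [r]}, \qquad
    \beta(x) = \bigl(\psi(x_{<i}),\ -x_i\psi(x_{<i})\bigr)_{i \in [r]}.
  \]
  Both maps are injective, and $g(x,x') = \sum_i(x_i - x_i')\ip{\psi(x_{<i})}{\psi(x'_{<i})}$ is antisymmetric.
  If $x \neq x'$, then the first position where they differ contributes $\pm 4r^3$.
  Earlier positions contribute nothing, and each later position contributes less than $4r^2$ in absolute value.
  So the sum is non-zero.
\end{proof}

For the tags, we lift a constant-size example digit by digit, in the manner of Ruzsa~\cite{ruzsa}.

\begin{proof}[Proof of Lemma~\ref{tags}]
  Apply Lemma~\ref{antisymmetric} with $r = \kappa$, so that the vectors have length $D$.
  Put $S_0(x) = \beta(x)\alpha(x)^{\top}$.
  Let $x \neq x'$, and write $v = \alpha(x) - \alpha(x')$.
  By antisymmetry, $\ip{v}{\beta(x)} = \ip{v}{\beta(x')} = g(x,x')$.
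  Hence
  \begin{equation}\label{digit}
    v^{\top}(S_0(x) - S_0(x'))v = g(x,x')|v|^2.
  \end{equation}
  This is a non-zero integer of absolute value at most $4D^2$.

  Let $K = 5D^2$, $L = \lceil 3(\log q)/\kappa \rceil$, and $\rho = K^L$.
  Then $\rho$ satisfies the stated bounds.
  To a sequence $x^0, \ldots, x^{L-1} \in \{0,1\}^\kappa$, associate
  \[
    w = \sum_i K^i\alpha(x^i), \qquad S = \sum_i K^iS_0(x^i).
  \]
  All entries have absolute value less than $\rho$.
  Suppose that two sequences first differ at index $i$.
  Then $\Delta w^{\top}\Delta S\,\Delta w/K^{3i}$ is an integer that is congruent modulo $K$ to a number of the form \eqref{digit}, so it is non-zero.
  In particular, the $2^{\kappa L} \geq q^3$ sequences give distinct vectors $w$.
  We let $\W$ consist of any $q^3$ of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{names}]
  Identify the variables with distinct binary strings of length $r = O(\log^2 q)$, and apply Lemma~\ref{antisymmetric}.
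  Put $L = 8r^4$, so that $|g| \leq L \leq \rho/2$ for large $q$.
  Define
  \[
    \mu(u) = \sum_{k=0}^{L-1}\alpha_k(u)\rho^{4k}, \qquad
    \varphi(u) = \sum_{k=0}^{L-1}\beta_k(u)\rho^{-4k-4}, \qquad
    R = \rho^{4L+1}.
  \]
  The stated bounds on $\mu$, $\varphi$, and $R$ follow directly.
  The numbers $\varphi(u)$ are distinct because $\beta$ is injective.

  The product $\mu(u)\varphi(u')$ is the sum of the terms $\alpha_k(u)\beta_{k'}(u')\rho^{4(k-k'-1)}$.
  The terms with $k > k'$ are integers.
  Those with $k = k'$ sum to $g(u,u')\rho^{-4}$.
  Those with $k < k'$ have total absolute value at most $2L\rho^{-8} \leq \rho^{-7}$.
\end{proof}

\end{document}
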